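# Dimensional Brunn–Minkowski and Borell–Brascamp–Lieb inequalities for even convex measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malliaris, Melbourne, Roberto and Roysdon proved that even unimodal functions satisfy the Borell–Brascamp–Lieb inequality, with the Euclidean exponents, with respect to $e^{-w(|x|)}dx$ when $w$ is increasing and $w(e^\tau)$ is convex. We replace this hypothesis by a weaker, integrated one. It covers all densities $\psi(|x|)^{-\beta}$ with $\psi$ convex and nondecreasing and $\beta\ge n-1$, and the threshold $n-1$ is sharp. Using the recent logarithmic Brunn–Minkowski theorem for volume, we then remove rotation invariance and prove the inequality for every even convex measure in the sense of Borell. Thus an even $(-\infty)$-concave measure is $1/n$-concave on symmetric convex bodies. We also characterize the measures with nonincreasing radial density that satisfy the logarithmic Brunn–Minkowski inequality.

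## 1. Introduction

Let $n\ge2$, let $\mathcal K$ be the set of origin-symmetric convex bodies in $\mathbb R^n$, and let $B$ be the Euclidean unit ball. We write $h_K$ and $\|\cdot\|_K$ for the support function and the norm of $K\in\mathcal K$. Put
$$M^t_\alpha(a,b)=((1-t)a^\alpha+tb^\alpha)^{1/\alpha},$$
with the usual limits at $\alpha=0,\pm\infty$, and with $M_\alpha^t(a,b)=0$ if $ab=0$. For $p\in[0,1]$ let
$$(1-t)K+_ptL=\{x:\langle x,u\rangle\le M_p^t(h_K(u),h_L(u))\ \text{ for all }u\in S^{n-1}\}.$$
For $p=1$ this is the Minkowski combination. A locally finite measure $\mu$ *satisfies* $(\mathrm{BM}_p)$ if
$$\mu((1-t)K+_ptL)\ge M^t_{p/n}(\mu(K),\mu(L))\qquad(K,L\in\mathcal K,\ 0<t<1).$$
So $(\mathrm{BM}_1)$ is the dimensional Brunn–Minkowski inequality and $(\mathrm{BM}_0)$ is the logarithmic one.

We say that $\mu$ *satisfies* (BBL) if the following holds for all $t\in(0,1)$ and $\alpha\in[-1/n,\infty]$. Let $f,g,h:\mathbb R^n\to[0,\infty)$ be Borel, where $f,g$ are even, $\mu$-integrable and have convex superlevel sets. If
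$$h((1-t)x+ty)\ge M_\alpha^t(f(x),g(y))\quad\text{for all }x,y,$$
then
$$\int h\,d\mu\ge M^t_{\alpha/(1+n\alpha)}\Big(\int f\,d\mu,\int g\,d\mu\Big).$$

### Previous results

1. Eskenazis and Moschidis [EM] proved $(\mathrm{BM}_1)$ for the Gaussian measure. Cordero-Erausquin and Rotem [CR] proved it for $e^{-w(|x|)}dx$, where
$$w:[0,\infty)\to(-\infty,\infty]\ \text{ is nondecreasing and finite near }0,\ \text{ and }\tau\mapsto w(e^\tau)\text{ is convex}.\tag{1}$$
Functional forms were found in [AL] and [CE]. Theorem 1.1 of [MMRR], the theorem we improve, states (BBL) for these measures.

2. Lebesgue measure satisfies $(\mathrm{BM}_0)$. For $n=2$ this is due to Böröczky, Lutwak, Yang and Zhang [BLYZ]. For all $n$ it is the theorem of a September 2026 preprint of OpenAI [O]. Liu, Sun and Xiong [LSX, Theorem 1.1] prove it more generally for centered bodies. By results of Saroglou [S], of Livshyts, Marsiglietti, Nayar and Zvavitch [LMNZ], and of [MMRR], it follows that all even log-concave measures satisfy $(\mathrm{BM}_p)$ and (BBL).

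3. Armeniakos, Kolesnikov and Ulivelli [AKU] treat certain measures $e^{-w(\|x\|_C)}dx$ with $w(e^\tau)$ convex. They obtain the exponent $\gamma/n$, where $\gamma\le1$ is a pinching constant of $C$.

In all these results the density $\rho$ has the property that $\tau\mapsto\rho(e^\tau x)$ is log-concave. Convex measures need not have this property. An example is $\rho(x)=\max(1,2|x|-1)^{-\beta}$, which is not covered above for any $\beta>0$.

### New results

For $d>0$, let $\mathcal R_d$ be the class of nonzero nonincreasing functions $\varphi:(0,\infty)\to[0,\infty)$ such that
$$F(\tau)=\int_0^{e^\tau}\varphi(r)\,r^{d-1}dr\quad\text{is finite and log-concave on }\mathbb R .$$
By Lemma 2 below, $\mathcal R_d$ contains $e^{-w}$ for every $w$ as in (1). It also contains $\psi^{-\beta}$ for every positive convex nondecreasing $\psi$ and every $\beta\ge d$.

**Theorem A.** *If $\varphi\in\mathcal R_{n-1}$, then $\varphi(|x|)dx$ satisfies $(\mathrm{BM}_1)$ and (BBL).*

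Theorem A strictly contains [MMRR, Theorem 1.1]. Its proof does not use the logarithmic Brunn–Minkowski theorem.

**Theorem B.** *Let $p\in[0,1]$ and $d=n-p$. Let $\rho_0$ be one of the following.*

*(a) $\rho_0=\psi^{-\beta}$, where $\psi:\mathbb R^n\to(0,\infty]$ is even, convex and finite near $0$, and $\beta>0$ satisfies $\beta^2\ge d(\beta+1)$.*

*(b) $\rho_0=\varphi(\|\cdot\|_C)$, where $C\in\mathcal K$ and $\varphi\in\mathcal R_d$.*

*Let $V:\mathbb R^n\to(-\infty,\infty]$ be even, convex and finite near $0$. Let $C_1,\dots,C_J\in\mathcal K$, and let $w_1,\dots,w_J$ satisfy (1). Then the measure with density*
$$\rho(x)=\rho_0(x)\exp\Big(-V(x)-\sum_j w_j(\|x\|_{C_j})\Big)$$
*satisfies $(\mathrm{BM}_p)$. For $p=1$ it also satisfies (BBL).*

Theorem B takes $(\mathrm{BM}_0)$ for Lebesgue measure on $\mathbb R^n$ as an input. For $n\ge3$ it therefore rests on the preprints [O, LSX]. The exponential factor is handled by Saroglou's argument; the new part is the factor $\rho_0$.

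A locally finite measure is *convex* if $\mu((1-t)A_0+tA_1)\ge\min(\mu(A_0),\mu(A_1))$ for all compact $A_0,A_1$ and all $t\in(0,1)$. This is the largest class in Borell's hierarchy of $s$-concave measures.

**Corollary C.**

*(i) Every even convex measure on $\mathbb R^n$ satisfies $(\mathrm{BM}_1)$ and (BBL).*

*(ii) If $\psi$ is as in (a) and $\beta\ge n+1$, then $\psi^{-\beta}dx$ satisfies $(\mathrm{BM}_0)$.*

*(iii) Let $\mu=\varphi(\|x\|_C)dx$ be nonzero and locally finite, with $\varphi$ nonincreasing and $C\in\mathcal K$. Then $\mu$ satisfies $(\mathrm{BM}_0)$ if and only if $\tau\mapsto\mu(e^\tau C)$ is log-concave.*

**Proposition D.** *If $p\in[0,1]$ and $0<\beta<n-p$, there is a convex nondecreasing $\psi:[0,\infty)\to[1,\infty)$ such that $\psi(|x|)^{-\beta}dx$ violates $(\mathrm{BM}_p)$.*

So for radial densities $\psi^{-\beta}$ the exact threshold is $\beta=n-p$. For general even $\psi$ we do not determine the exact threshold. When $p=1$, it lies between $n-1$ and $\frac12\big(n-1+\sqrt{(n-1)(n+3)}\big)$, which is less than $n$.

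The proofs rest on two ideas. The first is a Prékopa-type lemma for weights that need not be log-concave (Lemma 4). The second is that the second variation of $\mu$ at $K$ under Minkowski addition equals the second variation of $\|x\|_K^{-1}\mu$ under logarithmic addition. The extra factor lowers the degree of homogeneity from $n$ to $n-1$.

We use freely Prékopa's theorem [P] that marginals of log-concave functions are log-concave.

## 2. From sets to functions

This step is the lifting principle of [MMRR]. We include a short proof by the classical one-dimensional transport argument. It is valid for all $n\ge1$.

**Lemma 1.** *An absolutely continuous measure that satisfies $(\mathrm{BM}_1)$ satisfies (BBL).*

*Proof.* By approximation from inside, $(\mathrm{BM}_1)$ holds for all symmetric convex sets of positive measure. We omit the superscript $t$ and use Hölder's inequality in the form
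$$M_r(a,b)\,M_{1/n}(\bar a,\bar b)\ge M_{r/(1+nr)}(a\bar a,b\bar b),\qquad r\ge-1/n.\tag{2}$$
We may assume that $I=\int f\,d\mu$ and $J=\int g\,d\mu$ are positive. By (2),
$$M_\alpha(f(x),g(y))\ge M_{\alpha/(1+n\alpha)}(I,J)\,M_{-1/n}(f(x)/I,\,g(y)/J).$$
So it suffices to show that $\int h\,d\mu\ge1$ when $\alpha=-1/n$ and $I=J=1$.

For $u\in(0,1)$ define $a(u),b(u)>0$ by
$$\int_0^{a(u)}\mu\{f>s\}\,ds=u=\int_0^{b(u)}\mu\{g>s\}\,ds .$$
These functions are increasing and convex. Almost everywhere, $\mu\{f>a\}=1/a'$ and $\mu\{g>b\}=1/b'$.

Let $c=M_{-1/n}(a,b)$. The set $\{h>c\}$ contains $(1-t)\{f>a\}+t\{g>b\}$, so $\mu\{h>c\}\ge M_{1/n}(1/a',1/b')$. Also
$$c'=c^{1+1/n}M_1(a^{-1-1/n}a',\,b^{-1-1/n}b').$$
By (2) with $r=1$,
$$c'\,\mu\{h>c\}\ge c^{1+1/n}M_{1/(n+1)}(a^{-1-1/n},b^{-1-1/n})=1 .$$
Hence $\int h\,d\mu\ge\int_0^1\mu\{h>c(u)\}\,c'(u)\,du\ge1$. ∎

## 3. The classes $\mathcal R_d$

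**Lemma 2.** *The class $\mathcal R_d$ contains $e^{-w}$ for $w$ as in (1). It contains $\psi^{-\beta}$ whenever $\beta\ge d$ and $\psi:[0,\infty)\to(0,\infty]$ is convex, nondecreasing and finite near $0$.*

*Proof.* In the first case, $F(\tau)=\int_{-\infty}^\tau e^{ds-w(e^s)}ds$ is log-concave by Prékopa's theorem.

In the second case, replace $\psi$ by the convex function $\psi^{\beta/d}$, so that $\beta=d$. We show that $b=F'/F$ is nonincreasing. Beyond the interval where $\psi(e^\tau)$ is finite, $b=0$. Inside it, $b$ is locally Lipschitz. With $R=e^\tau$ and $q=R\psi'(R)/\psi(R)\ge0$, we have almost everywhere
$$b'/b=d(1-q)-b .$$
This is negative if $q\ge1$. If $q<1$, convexity gives $\psi(uR)\ge\psi(R)(1-q+qu)$ for $0\le u\le1$. Therefore
$$\frac1b\le\int_0^1\frac{u^{d-1}du}{(1-q+qu)^{d}}\le\int_0^1\frac{u^{d-1}du}{(1-q+qu)^{d+1}}=\frac1{d(1-q)},$$
and again $b'\le0$. ∎

*Proof of Proposition D.* Take $\psi(r)=\max(1,1+A(r-1))$ with $A>0$, and let $N(\tau)=\mu(e^\tau B)$. On concentric balls, $(\mathrm{BM}_p)$ says that $N^{p/n}$ is a concave function of $e^{p\tau}$, or that $N$ is log-concave if $p=0$. For $R=e^\tau>1$ this requires
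$$N''/N'-p\le(1-p/n)\,N'/N .$$
The left side is at least $n-p-\beta R/(R-1)$. Fix $R$ so large that this number is positive. The right side is at most $nR^n(A(R-1))^{-\beta}$, which tends to $0$ as $A\to\infty$. ∎

Call $\varphi$ *regular* if
$$\varphi(e^\tau)=A\,b(\tau)\exp\Big(-\int_0^\tau c\Big),\qquad b=d-c,$$
where $A>0$ and $c$ is smooth and nondecreasing, with $c=0$ near $-\infty$ and $c=d$ near $+\infty$. In this case
$$\lambda(\tau):=-\partial_\tau\big[\varphi(e^\tau)\big]=A\,(bc+c')\exp\Big(-\int_0^\tau c\Big)\tag{3}$$
is smooth, nonnegative and compactly supported, and
$$\varphi(r)=\int_{\mathbb R}\mathbf 1_{\{r\le e^\tau\}}\lambda(\tau)\,d\tau.\tag{4}$$

**Lemma 3.** *For every $\varphi\in\mathcal R_d$ there are regular functions $\varphi_j$ converging to $\varphi$ in $L^1((0,R),r^{d-1}dr)$ for all $R>0$.*

*Proof.* The right derivative $b$ of $\log F$ is nonincreasing. It takes values in $[0,d]$, because $F(\tau)\ge\varphi(e^\tau)e^{d\tau}/d$. Change $b$ to $d$ on $(-\infty,-j)$ and to $0$ on $(j,\infty)$, and mollify at scale $1/j$. Call the result $b_j$. Put
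$$F_j(\tau)=F(0)\exp\int_0^\tau b_j,\qquad\varphi_j(e^\tau)=e^{-d\tau}F_j'(\tau).$$
Then $\varphi_j$ is regular and $\varphi_j\to\varphi$ almost everywhere. Moreover $\int_0^{e^\tau}\varphi_j\,r^{d-1}dr=F_j(\tau)\to F(\tau)$. Scheffé's lemma finishes the proof. ∎

The weight $\lambda$ can have many peaks, so Prékopa's theorem does not apply to it. The next lemma is the substitute.

**Lemma 4.** *Let $\lambda$ be as in (3). Let $G=e^{\ell}$, where $\ell(\tau,t)$ is $C^2$ for $\tau\in\mathbb R$ and $t$ near $t_0$. Suppose that on the line $t=t_0$,*
$$0<\ell_\tau<d,\qquad\ell_{\tau\tau}<0,\qquad\nabla^2\ell\le0 .$$
*Then $Z(t)=\int G(\tau,t)\lambda(\tau)\,d\tau$ satisfies $ZZ''\le(Z')^2$ at $t_0$.*

*Proof.* On the line $t=t_0$, consider the following functions of $\tau$:
$$m=\ell_\tau,\qquad a=-m'>0,\qquad\xi=\ell_t,\qquad Q=A\,G\exp\Big(-\int_0^\tau c\Big).$$
Then $Q'=(m-c)Q$ and $G\lambda=(bc+c')Q$. The Hessian condition gives $(\xi')^2/a\le-\ell_{tt}$.

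The function $c-m$ has positive derivative, is negative near $-\infty$, and is positive near $+\infty$. Let $\tau_*$ be its unique zero, and put $\xi_*=\xi(\tau_*)$. The quotient $u=(\xi-\xi_*)/(c-m)$ extends continuously to $\tau_*$. Hence
$$E=Q\,\frac{c(d-c)}{c-m}\,(\xi-\xi_*)^2$$
is continuous and compactly supported, and is $C^1$ away from $\tau_*$. We have
$$\frac{\partial}{\partial c}\,\frac{c(d-c)}{c-m}=-1-\frac{m(d-m)}{(c-m)^2}.$$
Therefore, for $\tau\ne\tau_*$,
$$\frac{E'}Q=-(bc+c')(\xi-\xi_*)^2+bc\,(2u\xi'-au^2)-c'\,m(d-m)\,u^2 .$$
The last term is nonpositive, and $2u\xi'-au^2\le(\xi')^2/a\le-\ell_{tt}$. Since $c'\ge0$ and $-\ell_{tt}\ge0$, it follows that
$$E'\le-\big[(\xi-\xi_*)^2+\ell_{tt}\big]G\lambda .$$
Now $\int E'=0$, and the mean $Z'/Z$ of $\xi$ minimizes $s\mapsto\int(\xi-s)^2G\lambda$. Thus
$$Z''-\frac{(Z')^2}Z=\int\Big[\ell_{tt}+\Big(\xi-\frac{Z'}Z\Big)^2\Big]G\lambda\le\int\big[\ell_{tt}+(\xi-\xi_*)^2\big]G\lambda\le0.\qquad∎$$

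## 4. Proof of Theorem A

Let $q\ge2$ be an even integer, $W(x)=|x|^q$, $\nu=e^{-W}dx$ and $\mathcal L=\Delta-\langle\nabla W,\nabla\rangle$. Call a body *smooth* if its boundary is $C^\infty$ with positive curvature.

For a smooth $D\in\mathcal K$, let $\mathbf n$ be the outer unit normal and $\mathrm{II}$ the second fundamental form, and put $H_W=\operatorname{tr}\mathrm{II}-\langle\nabla W,\mathbf n\rangle$. Boundary integrals are taken against $e^{-W}d\mathcal H^{n-1}$, and $\nabla_\partial$ is the tangential gradient. We use three published facts.

*Variation formulas* [KM; see also KL]. Let $\phi$ be a smooth function on $S^{n-1}$, viewed on $\partial D$ through $\mathbf n$. Let $D_\varepsilon$ have support function $h_D+\varepsilon\phi$. At $\varepsilon=0$,
$$\nu(D_\varepsilon)'=\int_{\partial D}\phi,\qquad\nu(D_\varepsilon)''=\int_{\partial D}\big(H_W\phi^2-\langle\mathrm{II}^{-1}\nabla_\partial\phi,\nabla_\partial\phi\rangle\big).$$

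*Weighted Reilly formula* [KM; see also KL]. If $u\in C^\infty(D)$ has normal derivative $\phi$, then
$$\begin{aligned}\int_D(\mathcal Lu)^2d\nu={}&\int_D\big(\|\nabla^2u\|_{HS}^2+\langle\nabla^2W\nabla u,\nabla u\rangle\big)d\nu\\&+\int_{\partial D}\big(H_W\phi^2-2\langle\nabla_\partial u,\nabla_\partial\phi\rangle+\langle\mathrm{II}\nabla_\partial u,\nabla_\partial u\rangle\big).\end{aligned}$$

*Poincaré inequality for odd functions* [CR, Theorem 4]. For every smooth odd function $v$,
$$\int_Dq|x|^{q-2}v^2\,d\nu\le\int_D|\nabla v|^2d\nu.$$

The next lemma is essentially known. Its proof follows [EM, CR]; compare the hereditary convexity of [CE].

**Lemma 5.** *Let $\phi$ be even. Put $\eta=(\log\nu(D_\varepsilon))'|_{\varepsilon=0}$ and $k=\partial_s\log\nu(e^sD)|_{s=0}>0$. Then*
$$(\log\nu(D_\varepsilon))''|_{\varepsilon=0}\le-\eta^2/k,$$
*with strict inequality if $\phi\not\equiv0$.*

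*Proof.* Let $\mathbb E$ denote the $\nu$-average over $D$. By scaling, $k=n-q\,\mathbb EW$. The Neumann problem $\mathcal Lu=\eta$, $\partial_{\mathbf n}u=\phi$ satisfies the compatibility condition, so it has a smooth even solution. Completing the square shows that the boundary term in Reilly's formula is at least $\nu(D_\varepsilon)''$. Since $W$ is convex,
$$(\log\nu(D_\varepsilon))''\le-\mathbb E\|\nabla^2u\|_{HS}^2 .$$
Apply the Poincaré inequality to the coordinates of $\nabla u-sx$, where $s\in\mathbb R$, and sum:
$$\mathbb E\big[\|\nabla^2u\|_{HS}^2-2s\Delta u+ns^2\big]\ge\mathbb E\big[q|x|^{q-2}|\nabla u|^2-2s\langle\nabla W,\nabla u\rangle+s^2qW\big].$$
That is,
$$\mathbb E\|\nabla^2u\|_{HS}^2\ge2s\eta-s^2k+\mathbb E\big[q|x|^{q-2}|\nabla u|^2\big].$$
Take $s=\eta/k$. The last term is positive if $\phi\not\equiv0$. ∎

Now let $d=n-1$. Assume first that $\varphi$ is regular and that $K,L\in\mathcal K$ are smooth. Put $K_t=(1-t)K+tL$ and
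$$G(\tau,t)=\int_{K_t}\exp\big(-e^{-q\tau}|x|^q\big)dx=e^{n\tau}\nu(e^{-\tau}K_t),\qquad Z(t)=\int G(\tau,t)\lambda(\tau)\,d\tau .$$
Write $\ell=\log G$, $k=n-\ell_\tau$ and $\xi=\ell_t$. Here $k$ is the quantity of Lemma 5 for $D=e^{-\tau}K_t$. Since $G_\tau>0$, we have $0<k<n$.

**Step 1: a joint Hessian bound.** Write
$$\ell=n\tau+\Lambda(y),\qquad\Lambda(y_0,y_1)=\log\nu(y_0K+y_1L),\qquad y=e^{-\tau}(1-t,t).$$
In Steps 1 and 2, primes denote derivatives at $\varepsilon=0$ along a line $(\tau+\sigma\varepsilon,\,t+\gamma\varepsilon)$. With $z=e^{-\tau}(-1,1)$, we have
$$y'=-\sigma y+\gamma z,\qquad y''=\sigma^2y-2\sigma\gamma z,\qquad\langle\nabla\Lambda,y\rangle=k,\qquad\langle\nabla\Lambda,z\rangle=\xi .$$
Lemma 5 bounds $\langle\nabla^2\Lambda\,y',y'\rangle$ and gives
$$\ell''\le-\frac{(\gamma\xi-\sigma k)^2}k+\sigma^2k-2\sigma\gamma\xi=-\frac{\gamma^2\xi^2}k.\tag{5}$$
The inequality is strict for $(\sigma,\gamma)=(1,0)$. So $k$ is strictly increasing in $\tau$.

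**Step 2: lowering the dimension by one.** Fix $t_0\in(0,1)$ and define
$$g=e^{-d\tau}G,\qquad T(\tau)=\int_\tau^\infty g(s,t_0)\,ds,\qquad\tilde g=g+T,\qquad\tilde G=e^{d\tau}\tilde g .$$
The integral converges because $G(s,t_0)\le|K_{t_0}|$. We check that $\tilde G$ satisfies the hypotheses of Lemma 4. Everything below is evaluated at $t=t_0$.

The slope $\partial_\tau\log g=1-k$ exceeds $-d$ and is strictly decreasing. Hence, for $v>0$,
$$g(\tau)e^{-dv}\le g(\tau+v)<g(\tau)e^{(1-k(\tau))v}.$$
Integrating in $v$ gives
$$T\ge g/d,\qquad(k-1)T<g.\tag{6}$$
(The second inequality is trivial when $k\le1$.)

Put $X=\gamma\xi-\sigma k$. Then
$$g'=(\sigma+X)g,\qquad T'=-\sigma g,\qquad T''=-\sigma^2(1-k)g .$$
By (5),
$$g''\le\Big[(\sigma+X)^2-\frac{(X+\sigma k)^2}k\Big]g=\Big[\sigma^2(1-k)+\Big(1-\frac1k\Big)X^2\Big]g .$$
So $\tilde g'=Xg$ and $\tilde g''\le(1-1/k)X^2g$. Consequently
$$\tilde g\,\tilde g''-(\tilde g')^2\le\frac{gX^2}k\big[(k-1)T-g\big].$$
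By (6), the right side is nonpositive, and it is negative when $X\neq0$. Thus $\nabla^2\log\tilde G\le0$ and $\partial_\tau^2\log\tilde G<0$. Finally,
$$\partial_\tau\log\tilde G=d-kg/\tilde g\in(0,d),$$
because $0<k<n$ and, by (6), $\tilde g\ge(n/d)g$.

**Step 3: conclusion.** The function $\tilde Z=\int\tilde G\lambda$ differs from $Z$ by a constant, and $\tilde Z(t_0)\ge\frac n{n-1}Z(t_0)$. Lemma 4 gives, at $t_0$,
$$Z''\le\frac{(Z')^2}{\tilde Z}\le\frac{n-1}n\,\frac{(Z')^2}Z .$$
As $t_0$ was arbitrary, $Z^{1/n}$ is concave on $[0,1]$.

Let $q\to\infty$. By dominated convergence and (4),
$$Z(t)\to\int|K_t\cap e^\tau B|\,\lambda(\tau)\,d\tau=\int_{K_t}\varphi(|x|)\,dx .$$
This proves $(\mathrm{BM}_1)$ for regular $\varphi$ and smooth bodies. Lemma 3 extends it to all $\varphi\in\mathcal R_{n-1}$, and Hausdorff approximation extends it to all $K,L\in\mathcal K$. Lemma 1 gives (BBL). ∎

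## 5. Proof of Theorem B

In this section we use the following theorem [BLYZ for $n=2$; O; LSX]:
$$|(1-t)K+_0tL|\ge|K|^{1-t}|L|^t\qquad(K,L\in\mathcal K,\ 0<t<1).\tag{7}$$

Call a family $(D_s)$ in $\mathcal K$, indexed by a convex set, *admissible* if
$$(1-\theta)D_{s_0}+_0\theta D_{s_1}\subseteq D_{(1-\theta)s_0+\theta s_1}\qquad(0<\theta<1).$$
Three facts follow directly from the definitions.

- If $D_s$ is defined by constraints $\langle x,u\rangle\le h(s,u)$, with each $h(\cdot,u)$ positive and log-concave, then $(D_s)$ is admissible.
- The intersection of two admissible families is admissible.
- If $\nu$ satisfies $(\mathrm{BM}_0)$ and $(D_s)$ is admissible, then $s\mapsto\nu(D_s)$ is log-concave.

Given $K,L\in\mathcal K$, we now write
$$K_t=\{x:\langle x,u\rangle\le h_K(u)^{1-t}h_L(u)^t\ \text{ for all }u\in S^{n-1}\},\qquad t\in\mathbb R .$$
This family is admissible. To prove $(\mathrm{BM}_0)$ for a measure, it suffices to show that the measure of $K_t$ is log-concave in $t\in[0,1]$.

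The first lemma is a version of Saroglou's transfer principle [S].

**Lemma 6.** *Let $\nu$ be absolutely continuous and satisfy $(\mathrm{BM}_0)$. Let $U$ be either an even convex function that is finite near $0$, or $U=w(\|\cdot\|_C)$ with $\tau\mapsto w(e^\tau)$ convex, nondecreasing and not identically $+\infty$. If $e^{-U}\nu$ is locally finite, then it satisfies $(\mathrm{BM}_0)$.*

*Proof.* In the first case put $C=B$. Choose $R$ with $K,L\subseteq RC$. For $s>s_0:=\inf_{x\ne0}U(x)$, let $D_s=\overline{\{U<s\}}\cap RC$.

In the first case, $h_{D_s}(u)$ is positive and concave in $s$. In the second case, $D_s=e^{r(s)}C$, where $r(s)=\sup\{\tau\le\log R:w(e^\tau)<s\}$ is concave. In both cases $(D_s)$ is admissible. Apply Prékopa's theorem to
$$\int_{K_t}e^{-U}d\nu=\int_{s_0}^\infty\nu(K_t\cap D_s)\,e^{-s}ds.\qquad∎$$

**Lemma 7.** *Let $p,d,\rho_0$ be as in Theorem B, let $P\in\mathcal K$, and let $\nu=\|x\|_P^{-p}dx$. Then $\rho_0\nu$ is locally finite and satisfies $(\mathrm{BM}_0)$.*

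*Proof.* The measure $\nu$ is locally finite and $d$-homogeneous. It satisfies $(\mathrm{BM}_0)$ by (7) and Lemma 6.

*Case (a).* The density $\rho_0$ is bounded, so $\rho_0\nu$ is locally finite. Choose $R$ with $K,L\subseteq RB$, and let $D_s=\overline{\{\psi<s\}}\cap RB$ for $s>\psi(0)$. The hypothesis implies $\beta>d$. Put
$$\kappa=\frac{2\beta}d-1>0,\qquad\gamma=\frac{(\kappa+1)^2}4=\frac{\beta^2}{d^2},$$
and substitute $s=y^{-\kappa}$, where $0<y<y_0:=\psi(0)^{-1/\kappa}$.

We claim that $y\mapsto y^\gamma h_{D_{y^{-\kappa}}}(u)$ is log-concave for each $u$. The function $s\mapsto h_{D_s}(u)$ is positive and concave. It is therefore an infimum of affine functions $a_0+a_1s$ that are positive on $(\psi(0),\infty)$. For such a function put $\zeta=a_1s/(a_0+a_1s)$. Then
$$y^2\,\partial_y^2\log\big(y^\gamma(a_0+a_1y^{-\kappa})\big)=-\gamma+\kappa\zeta(\kappa+1-\kappa\zeta)\le0 .$$
An infimum of log-concave functions is log-concave, which proves the claim.

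Hence the family $y^\gamma(K_t\cap D_{y^{-\kappa}})$ is admissible in $(y,t)$. By homogeneity, $y^{\gamma d}\nu(K_t\cap D_{y^{-\kappa}})$ is log-concave in $(y,t)$. The layer-cake formula gives
$$\int_{K_t}\psi^{-\beta}d\nu=\beta\kappa\int_0^{y_0}\Big[y^{\gamma d}\,\nu(K_t\cap D_{y^{-\kappa}})\Big]\,y^{\beta\kappa-1-\gamma d}\,dy .$$
The last exponent equals $\beta^2/d-\beta-1$, which is nonnegative by hypothesis. So the integrand is log-concave, and Prékopa's theorem applies.

*Case (b).* The image of $\nu$ under $\|\cdot\|_C$ is a constant multiple of $r^{d-1}dr$. This gives local finiteness, and by Lemma 3 we may assume that $\varphi$ is regular.

The function $\ell(\tau,t)=\log\nu(K_t\cap e^\tau C)$ is finite and concave on $\mathbb R^2$, and nondecreasing in $\tau$. By homogeneity, $\ell-d\cdot\tau$ is nonincreasing in $\tau$. Let $\chi_\varepsilon$ be a standard mollifier on $\mathbb R^2$, and for $0<\varepsilon<1$ put
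$$\ell^\varepsilon=(1-\varepsilon)\,\ell*\chi_\varepsilon-\varepsilon d\log(1+e^{-\tau}).$$
This function satisfies the hypotheses of Lemma 4 at every $t_0$. So $\int e^{\ell^\varepsilon}\lambda\,d\tau$ is log-concave in $t$. As $\varepsilon\to0$, this integral tends to $\int e^\ell\lambda\,d\tau$, which equals $\int_{K_t}\rho_0\,d\nu$ by (4). ∎

The last ingredient turns these weighted logarithmic inequalities into $(\mathrm{BM}_p)$. The measure $\rho\,dx$ itself is not assumed to satisfy $(\mathrm{BM}_0)$.

**Proposition 8.** *Let $0<p\le1$. Let $\rho:\mathbb R^n\setminus\{0\}\to[0,\infty)$ be even, Borel, and nonincreasing on each ray from the origin. Suppose that for every polytope $P\in\mathcal K$, the measure $\mu_P=\|x\|_P^{-p}\rho\,dx$ is locally finite and satisfies $(\mathrm{BM}_0)$. Then $\mu=\rho\,dx$ satisfies $(\mathrm{BM}_p)$.*

*Proof.* We may assume $\mu\ne0$. Then every body in $\mathcal K$ has positive measure, by monotonicity on rays.

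**Step 1: reductions.** The function $\rho_\delta(x)=\delta^{-1}\int_0^\delta\rho(e^sx)\,ds$ is continuous and nonincreasing on rays. It is at most $\rho$, and it tends to $\rho$ almost everywhere as $\delta\to0$. It satisfies the hypothesis of the proposition, by Prékopa's theorem and the identity
$$\int_{K_t}\|x\|_P^{-p}\rho_\delta\,dx=\frac1\delta\int_0^\delta e^{-(n-p)s}\mu_P(e^sK_t)\,ds .$$
So we may assume that $\rho$ is continuous on rays.

Let $u_1,\dots,u_N$ be pairwise nonparallel unit vectors spanning $\mathbb R^n$. For $t\in[0,1]$ put
$$h_i(t)=M_p^t(h_K(u_i),h_L(u_i)),\qquad P_t=\{x:|\langle x,u_i\rangle|\le h_i(t)\ \text{ for all }i\},\qquad Z(t)=\mu(P_t).$$
As the $u_i$ exhaust a dense sequence, $P_t$ decreases to $(1-t)K+_ptL$. It therefore suffices to prove that the continuous function $Z^{p/n}$ is concave.

**Step 2: a tangent inequality.** Fix $t_0\in(0,1)$ and let $P=P_{t_0}$. For $v\in\mathbb R^N$ let
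$$P(v)=\{x:|\langle x,u_i\rangle|\le h_i(t_0)e^{v_i}\ \text{ for all }i\}.$$
Use the coordinates $x=e^ry$, with $r\in\mathbb R$ and $y\in\partial P$. Then $dx=e^{nr}dr\,d\sigma(y)$, where $d\sigma=\langle y,\mathbf n\rangle\,d\mathcal H^{n-1}$. Put $J(y,r)=e^{nr}\rho(e^ry)$.

The ray through $y$ leaves $P(v)$ at a value $r=r_v(y)$ with $|r_v(y)|\le\|v\|_\infty$. For $\sigma$-almost every $y$, exactly one constraint $i(y)$ of $P$ is active at $y$. For such $y$, we have $r_v(y)=v_{i(y)}$ for all small $v$.

For $|r|\le1$, monotonicity on rays gives $J(y,r)\le c_n\int_{-\infty}^{-1}J(y,s)\,ds$, with $c_n$ depending only on $n$. The right side is $\sigma$-integrable. This justifies the uses of dominated convergence below.

Let $A=\mu_P(P)$. Then
$$\mu_P(P(v))-A=\int_{\partial P}\int_0^{r_v(y)}e^{-pr}J(y,r)\,dr\,d\sigma(y).$$
So $v\mapsto\mu_P(P(v))$ is differentiable at $0$, with partial derivatives $\sigma_i=\int_{\{i(y)=i\}}\rho\,d\sigma$. It is also log-concave, since the family $P(v)$ is admissible. Hence
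$$\mu_P(P(v))\le A\exp\Big(\frac1A\sum_i\sigma_iv_i\Big).\tag{8}$$

**Step 3: second-order comparison.** Since $h_i^p$ is affine in $t$, there are numbers $z_i$ such that $P_{t_0+\varepsilon}=P(v)$ with
$$v_i=\frac1p\log(1+p\varepsilon z_i)=\varepsilon z_i-\frac p2\varepsilon^2z_i^2+O(\varepsilon^3).$$
Put $I=\sum\sigma_iz_i$ and $S=\sum\sigma_iz_i^2$. By (8),
$$\mu_P(P_{t_0+\varepsilon})-A\le\varepsilon I-\frac p2\varepsilon^2S+\frac{\varepsilon^2I^2}{2A}+o(\varepsilon^2).$$
On the other hand, by dominated convergence,
$$\big[Z(t_0+\varepsilon)-Z(t_0)\big]-\big[\mu_P(P_{t_0+\varepsilon})-A\big]=\int_{\partial P}\int_0^{r_v(y)}(1-e^{-pr})J\,dr\,d\sigma=\frac p2\varepsilon^2S+o(\varepsilon^2).$$
When we add these two relations, the terms containing $S$ cancel:
$$Z(t_0+\varepsilon)\le Z(t_0)+\varepsilon I+\frac{\varepsilon^2I^2}{2A}+o(\varepsilon^2).\tag{9}$$

On each ray, both $e^{-pr}$ and $\rho(e^ry)$ are nonincreasing in $r$. Chebyshev's integral inequality for the probability measure $ne^{nr}dr$ on $(-\infty,0)$ therefore gives $A\ge\frac n{n-p}Z(t_0)$. Insert this in (9) and raise to the power $p/n$. The quadratic terms cancel, and
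$$Z(t_0+\varepsilon)^{p/n}\le Z(t_0)^{p/n}\Big(1+\frac{p\,\varepsilon I}{nZ(t_0)}\Big)+o(\varepsilon^2)$$
for $\varepsilon$ of either sign.

Thus the upper second symmetric derivative of the continuous function $Z^{p/n}$ is nonpositive at every point of $(0,1)$. By Schwarz's criterion, $Z^{p/n}$ is concave. ∎

*Proof of Theorem B.* By Lemma 7 and repeated use of Lemma 6, the measure $\|x\|_P^{-p}\rho\,dx$ is locally finite and satisfies $(\mathrm{BM}_0)$ for every $P\in\mathcal K$. For $p=0$ this is the assertion. For $p>0$, note that $\rho$ is nonincreasing on rays and apply Proposition 8. For $p=1$, Lemma 1 then gives (BBL). ∎

*Proof of Corollary C.* (i) By Borell's theorem [B], a nonzero convex measure is carried by an affine subspace $E$ of some dimension $j$. If $j\ge1$, it has a density $\psi^{-j}$ on $E$, where $\psi:E\to(0,\infty]$ is convex and finite on a nonempty relatively open set. If the measure is even, then $E$ is linear and $\psi$ can be taken even and finite near $0$.

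For $j\ge2$, apply Theorem B(a) in $E$ with $p=1$ and $\beta=j$. Its condition reads $j^2\ge(j-1)(j+1)$, which holds. For $j=1$, the function $r\mapsto\mu([-r,r])$ is concave, and Lemma 1 applies. The case $j=0$ is trivial.

Finally, restrict sets and functions on $\mathbb R^n$ to $E$. The inequalities in dimension $j$ imply those in dimension $n$, because $1/j\ge1/n$ and $\alpha/(1+j\alpha)\ge\alpha/(1+n\alpha)$.

(ii) For $\beta\ge n+1$ we have $\beta^2\ge(\beta-1)(\beta+1)\ge n(\beta+1)$. Apply Theorem B(a) with $p=0$.

(iii) For necessity, apply $(\mathrm{BM}_0)$ to two dilates of $C$. For sufficiency, note that $\mu(e^\tau C)=n|C|\int_0^{e^\tau}\varphi(r)r^{n-1}dr$. So the condition says that $\varphi\in\mathcal R_n$, and Theorem B(b) applies with $p=0$. ∎
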